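\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gw}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Fl}{Fl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
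\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{realitycheck}[theorem]{Reality check}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\title{The Wronski map, Specht forms, and Welschinger signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general polynomial of degree $mp$ is the Wronskian of finitely many rational curves of degree $m+p-1$ in $\P^{m-1}$. We count these curves in the Grothendieck--Witt ring of any field in which $m!$ is invertible, for all $m$ and $p$. When each local degree is twisted by a resultant, the count is the invariant form on the irreducible representation of the symmetric group indexed by the $m\times p$ rectangle, twisted by the Galois action on the roots. This answers a question of Brazelton and Levinson, and shows that in positive characteristic the degree of the Wronski map is the dimension of a simple modular representation. We identify the resultant with the arithmetic Welschinger invariant for plane curves, and its sign with the spin of the Frenet frame for real curves in every dimension. In particular the local degree at a maximally inflected plane curve is its Welschinger sign, as conjectured by Brazelton, McKean and Sottile. Finally we disprove, in every degree at least five, the conjecture that the number of solitary points of such a curve is a deformation invariant.
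\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\ge2$ and $p\ge1$, put $n=mp$, and let $k$ be a field in which $m!$ is invertible. We normalize the \textit{Wronskian} of polynomials $h_1,\dots,h_r$ as
\[
\Wr(h_1,\dots,h_r)=\det\left(\frac{h_j^{(i-1)}(t)}{(i-1)!}\right)_{1\le i,j\le r}.
\]
Let $X\cong\A^n$ be the big cell of $\Gr_k(m,m+p)$. Its points are the spaces $V=\spn\{f_1,\dots,f_m\}$ with
\[
f_r=t^{p+r-1}+\sum_{j=0}^{p-1}x_{r,j}t^j .
\]
Let $Y\cong\A^n$ be the space of monic polynomials of degree $n$. The \textit{Wronski map} $\Wr\colon X\to Y$ sends $V$ to $\Wr(f_1,\dots,f_m)$. We write $J$ for its Jacobian determinant, ordering the $x_{r,j}$ lexicographically and the coordinates on $Y$ by increasing degree. A point $V$ is also a rational curve $f=[f_1:\dots:f_m]\colon\P^1\to\P^{m-1}$, and the roots of $\Wr(V)$ are its inflection points. A real curve is \textit{maximally inflected} if all of these are real.

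Over $\C$, Schubert found that the degree of $\Wr$ is the number of standard Young tableaux of shape $m\times p$. Eremenko and Gabrielov computed the real degree \cite{EG}. Brazelton showed that the $\A^1$-degree is hyperbolic when $m$ and $p$ are even \cite{Bra}. These degrees involve so much cancellation that they do not detect the theorem of Mukhin, Tarasov and Varchenko, according to which the fiber over a polynomial with real roots is entirely real \cite{MTV1,MTV2}.

Levinson and Purbhoo removed the cancellation by multiplying $J$ by an equation $\rho$ for a divisor lying over the discriminant \cite{LP}. The resulting signed count of real solutions is a character value of the symmetric group $\Sym_n$, which had appeared as a lower bound in \cite{MT}. Brazelton and Levinson recently defined this \textit{twisted degree} in $\GW(k)$, in characteristic zero or at least $n$ \cite{BL}. They proved that it depends only on the Galois action on the roots of the Wronskian, computed it for $m=p=2$, and asked for its value in general.

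Our first result answers this question, and extends to small characteristic. Let $S$ be the Specht module of $\Sym_n$ over $k$ for the partition $(p^m)$, with its standard bilinear form $B$. Its quotient $D$ by the radical of $B$ is a simple module. For a squarefree $W\in Y(k)$, let $D_W$ be the twist of $(D,B)$ by the Galois action on the roots of $W$. We normalize $\rho$ in Definition~\ref{def:rho}.

\begin{bigtheorem}\label{thm:A} (As Theorem~\ref{thm:global})
The Wronski map is generically \'etale, of degree $\dim D$. Let $W\in Y(k)$ be squarefree, and suppose that $\Wr$ is finite over a neighborhood of $W$, which is automatic if $(m+p-1)!$ is invertible. Then the twisted degree over $W$ is $D_W$. In particular, if the fiber is \'etale, then
\[
\sum_{V\in\Wr^{-1}(W)}\Tr_{k(V)/k}\gw{\rho(V)J(V)}=D_W\qquad\text{in }\GW(k).
\]
\end{bigtheorem}

In characteristic zero the rank of $D_W$ is Schubert's number. Over $\R$ its signature is the character value of \cite{LP}, and it is definite when the roots of $W$ are real. In characteristic between $m$ and $m+p$ the Wronski map has smaller degree. Here are the numbers of rational plane curves ($m=3$) with general prescribed flexes.
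\begin{center}
\begin{tabular}{|l|rrrrr|}
\hline
degree $p+2$ & 3 & 4 & 5 & 6 & 7\\
\hline
characteristic $0$ & 1 & 5 & 42 & 462 & 6006\\
characteristic $7$ & 1 & 5 & 42 & 462 & 5278\\
characteristic $5$ & 1 & 5 & 21 & 89 & 377\\
\hline
\end{tabular}
\end{center}
For $m=2$ the numerical count in positive characteristic is due to Osserman \cite{Oss}. Related counts of dormant opers appear in \cite{Wak}.

The paper \cite{Bra} closes by asking how the local degree $\deg_V^{\A^1}\Wr$ reflects the topology or geometry of the curve $V$. It observes that for maximally inflected plane quartics the local degree matches the Welschinger sign $(-1)^\delta$, where $\delta$ is the number of \textit{solitary points}, that is, real nodes with conjugate branches. It also suggests a relation with the arithmetic Welschinger invariant $\Wel$ of \cite{Lev,KLSW}. Brazelton, McKean and Sottile later conjectured that the two signs agree for maximally inflected plane curves of every degree \cite{Sot23}.

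Our second result settles these questions. Lifting the Frenet frame of a real curve to $\Spin(m)$ attaches a sign to the curve, which we call its \textit{spin} (Section~\ref{sec:spin}).

\begin{bigtheorem}\label{thm:B} (As Theorems~\ref{thm:spin} and~\ref{thm:wel})
\begin{enumerate}
\item For all $m$ and $p$, the local degree of $\Wr$ at a real curve with $n$ distinct real inflection points is the spin of the curve.
\item Let $m=3$, and let $V\in X(k)$ be a nodal curve, so that it has $g=\binom{p+1}{2}$ nodes. Then
\[
\Wel(V)=\gw{(-1)^g\,2^p\rho(V)}.
\]
If $k=\R$ and the flexes are real and distinct, the local degree at $V$ is $(-1)^g(-1)^{\delta}$.
\end{enumerate}
\end{bigtheorem}

The constant $(-1)^g$ reflects only our choice of orientation for $X$. For plane curves, then, Theorem~\ref{thm:A} evaluates the sum of the local degrees weighted by Welschinger invariants.

Computations of Kharlamov and Sottile \cite[\S6]{KS} led to a further conjecture, put forward in \cite{Sot10}: the number $\delta$ itself should be constant when the flexes of a maximally inflected curve move without colliding. This is false, and $\delta$ can change by about half the number of nodes.

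\begin{bigtheorem}\label{thm:C} (As Theorem~\ref{thm:solitary})
For every $d\ge5$ there is a path of real rational plane curves of degree $d$, each with $3(d-2)$ distinct real flexes, joining two nodal curves whose numbers of solitary points differ by $(\lceil d/2\rceil-1)(\lceil d/2\rceil-2)$.
\end{bigtheorem}

\subsection{Outline}
In Section~\ref{sec:prelim} we express $\rho$ through resultants of partial Wronskians, and recall the Bethe vector $v(V)\in S$ of the Gaudin model. These are the vectors used in \cite{MTV1}, and we rely on the computation of their norms and their orthogonality in \cite{MV05,Var06}. In Section~\ref{sec:degree} we prove the identity
\[
J(V)=\rho(V)\cdot B\big(v(V),v(V)\big),
\]
which is the main new ingredient. It shows that the two sides of Theorem~\ref{thm:A} are matched by an explicit isometry. In Section~\ref{sec:local} we interpret $\rho$ geometrically and prove Theorems~\ref{thm:B} and~\ref{thm:C}.

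\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell$ denotes the characteristic of $k$, so that $\ell=0$ or $\ell>m$. A point of $X$ is \textit{simple} if $J$ does not vanish there.

\subsection{Partial Wronskians}
For $V\in X$ put
\[
y_r=\Wr(f_1,\dots,f_r),\qquad L_rh=\Wr(f_1,\dots,f_r,h),\qquad q_r=\tfrac1r L_{r-1}f_{r+1}.
\]
Then $y_r$ is monic of degree $rp$, with $y_0=1$ and $y_m=\Wr(V)$. For $1\le r<m$, Jacobi's identity for Wronskians reads
\begin{equation}\label{eq:jacobi}
\Wr(y_r,L_{r-1}h)=r\,y_{r-1}L_rh,\qquad\text{and in particular}\qquad y_rq_r'-y_r'q_r=y_{r-1}y_{r+1}.
\end{equation}
For monic $y$, let $\Res(y,h)$ be the product of the values of $h$ at the roots of $y$. Set
\[
R_r=\Res(y_r,y_{r+1}),\qquad Q_r=\Res(y_r,q_r),\qquad E_r=\Res(y_r,-y_r'),
\]
with $R_{-1}=R_0=1$. Since $r(r+1)p^2$ is even, we also have $R_r=\Res(y_{r+1},y_r)$. Evaluating \eqref{eq:jacobi} at the roots of $y_r$ gives
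\begin{equation}\label{eq:QE}
Q_rE_r=R_{r-1}R_r.
\end{equation}

\subsection{Simple points in any characteristic}
Call a sequence $e=(e_1<\dots<e_m)$ of nonnegative integers \textit{admissible} if $\ell=0$ or $e_m-e_1<\ell$. Let $N(e)$ be the number of ways to reach $e$ from $(0,1,\dots,m-1)$ through admissible sequences, raising one entry by $1$ at each step. Put $N=N(p,p+1,\dots,p+m-1)$. Thus $N$ counts the standard tableaux of shape $(p^m)$, subject, when $\ell>0$, to the condition that every initial shape $\lambda$ satisfies $\lambda_1-\lambda_m\le\ell-m$. Filling the rectangle column by column shows that $N\ge1$.

The next proof is a Pieri degeneration of the kind used in \cite{EG,Sot03}.

\begin{proposition}\label{prop:count}
A general geometric fiber of $\Wr\colon X\to Y$ contains at least $N$ simple points.
\end{proposition}

\begin{proof}
Assume that $k$ is algebraically closed. For admissible $e$, let $X_e$ be the Schubert cell of spaces with a basis
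\[
h_i=t^{e_i}+\sum_{j<e_i,\ j\notin e}x_{ij}t^j .
\]
It has dimension $|e|=\sum(e_i-i+1)$. The Wronskian of this basis has degree at most $|e|$, and its coefficient of $t^{|e|}$ is $c_e=\prod_{i<j}(e_j-e_i)/(j-i)$, which is nonzero. We show by induction on $|e|$ that a general fiber of $X_e\to\P^{|e|}$ has at least $N(e)$ points at which the map is \'etale. This is trivial for $|e|=0$.

Let $e'$ be an admissible sequence obtained from $e$ by lowering $e_i$ by $1$. Adding $ut^{e_i}$ to the $i$th basis vector of a point of $X_{e'}$ identifies $X_{e'}\times\A^1$ with an open subset of the closure of $X_e$. Let $X_e^+$ be the union of $X_e$ and these charts. It is smooth and irreducible, and the Wronskian defines a morphism $X_e^+\to\P^{|e|}$. On the chart of $e'$ the coefficient of $t^{|e|}$ is $c_eu$. So the hyperplane $\P^{|e|-1}$ pulls back to the reduced divisor $X_{e'}$, and the morphism is \'etale at every point where $X_{e'}\to\P^{|e|-1}$ is \'etale.

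By induction, a general point of the hyperplane has at least $\sum_{e'}N(e')=N(e)$ preimages in the \'etale locus. The number of points in the fibers of a separated \'etale morphism is lower semicontinuous, so the same holds for a general point of $\P^{|e|}$.
\end{proof}

\begin{lemma}\label{lem:generic}
The open set $X^\circ\subseteq X$ where $y_1y_2\cdots y_m$ is squarefree is nonempty.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:count}, with $r$ in place of $m$, shows that each $y_r$ is generically squarefree. Fix $f_1,\dots,f_r$ with $r<m$ and $y_r$ squarefree, and fix $s\in\bar k$. The functional $h\mapsto L_rh(s)$ is a combination of $h(s),\dots,h^{(r)}(s)$ whose last two coefficients are nonzero multiples of $y_r'(s)$ and $y_r(s)$. It is therefore nonzero on polynomials of degree at most $p+r$. Since it kills $f_1,\dots,f_r$, it does not kill a general $f_{r+1}$. Hence $y_{r+1}$ is generically coprime to $y_1\cdots y_r$.
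\end{proof}

\subsection{The cuspidal resultant}
By \eqref{eq:QE}, the $Q_r$ and $R_r$ are units on $X^\circ$.

\begin{definition}\label{def:rho}
The \textit{cuspidal resultant} is
\[
\rho=\prod_{r=1}^{m-1}\frac{Q_r}{(r!)^p\,R_{r-1}} .
\]
We call $V$ \textit{cuspidal} if the vectors $f(s),f'(s),\dots,f^{(m-2)}(s)$ are linearly dependent for some $s\in\bar k$.
\end{definition}

A product of the same shape defines the boundary of the space of based rational curves in a flag variety \cite{BDF}.

\begin{proposition}\label{prop:rho}
The function $\rho$ is a polynomial on $X$, and it vanishes exactly at the cuspidal points. In particular $\rho(V)\ne0$ if $\Wr(V)$ is squarefree.
\end{proposition}

\begin{proof}
On the space of $(m-1)\times m$ matrices, let $\mu_r$ be the upper left $r\times r$ minor, and let $\mu_r'$ be the minor obtained from it by using column $r+1$ in place of column $r$. Let $Z_r$ and $Z_r'$ be the loci where the upper left $r\times(r+1)$ block, respectively $(r+1)\times r$ block, has rank less than $r$. They are irreducible of codimension two, except that $Z_0'$ is empty. We have equalities of cycles
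\begin{align*}
[\mu_r=\mu_r'=0]&=Z_r+Z_{r-1}'&&(1\le r\le m-1),\\
[\mu_r=\mu_{r+1}=0]&=Z_r+Z_r'&&(1\le r\le m-2).
\end{align*}
As equalities of sets these are linear algebra. To check the multiplicities, pass to Schur complements. This reduces the first equality to $r\le2$ and the second to $r=1$, where they are immediate. Subtracting the sum of the second family from the sum of the first leaves $Z_{m-1}$.

Let $\phi$ send $(V,s)\in X\times\A^1$ to the matrix $\big(f_j^{(i-1)}(s)/(i-1)!\big)$. It pulls $\mu_r$ and $\mu_r'$ back to $y_r$ and $rq_r$. The $y_r$ are monic and the $Q_r$ and $R_r$ are not identically zero, so the preimages of all the loci above have codimension two and are finite over $X$. We may therefore pull the cycles back along $\phi$ and push them forward along the projection $\pi$ to $X$. Since $\pi_*[y=h=0]=\operatorname{div}\Res(y,h)$, we obtain
\[
\operatorname{div}\rho=\pi_*\phi^*Z_{m-1}.
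\]
Proper intersections have positive multiplicities \cite[\S7.1]{Ful}, so this divisor is effective and its support is the cuspidal locus. Finally, if $V$ is cuspidal at $s$, then both $\Wr(V)$ and its derivative vanish at $s$.
\end{proof}

\subsection{Specht modules and Bethe vectors}\label{sec:bethe}
Let $M\subset(k^m)^{\otimes n}$ have as basis the words $w=w_1\cdots w_n$ in which each of the letters $1,\dots,m$ occurs $p$ times, and let $B$ make this basis orthonormal. The Specht module $S\subseteq M$ is generated over $\Sym_n$ by the $p$th tensor power of $\sum_{\sigma\in\Sym_m}\sgn(\sigma)\,\sigma(1)\cdots\sigma(m)$. It is defined over $\Z$, where it is a direct summand of $M$ as an abelian group \cite{Jam}. Over $\C$ it is the space of $\mathrm{SL}_m$-invariants. We put $D=S/(S\cap S^\perp)$.

\begin{theorem}[\cite{Mat,Kle} for $\ell>m$; classical for $\ell=0$]\label{thm:dimD}
We have $\dim D=N$.
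\end{theorem}

Let $W\in Y(k)$ have distinct roots $a_1,\dots,a_n$ in a separable closure $k_s$. The Galois group acts on $D$ through its permutation of the $a_i$. We define $D_W$ to be the space of invariants of the diagonal action on $D\otimes k_s$, with the restriction of $B$.

The \textit{master function} is
\[
\Phi=\prod_{r=1}^{m-1}\frac{\disc(y_r)}{\Res(y_r,y_{r+1})},
\]
where the roots of $y_1,\dots,y_{m-1}$ are regarded as independent variables and $y_m$ is fixed. At a root $s$ of $y_r$ we have
\begin{equation}\label{eq:bethe}
\frac{\partial\log\Phi}{\partial s}=\left(\frac{y_r''}{y_r'}-\frac{y_{r-1}'}{y_{r-1}}-\frac{y_{r+1}'}{y_{r+1}}\right)(s)
=-\frac{y_r'(s)^2}{y_{r-1}(s)y_{r+1}(s)}\operatorname{res}_{t=s}\frac{y_{r-1}y_{r+1}}{y_r^2}.
\end{equation}
For $V\in X^\circ$ the last fraction is $(q_r/y_r)'$, by \eqref{eq:jacobi}, so $V$ gives a critical point of $\Phi$ \cite{MV04}. Let $H(V)$ be the Hessian determinant of $\log\Phi$ at this point.

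Label the roots of $y_m$ as $a_1,\dots,a_n$. Given a word $w$, consider the partitions of the roots of $y_1\cdots y_m$ into $n$ chains, where the $i$th chain consists of $a_i$ and one root of each of the $w_i-1$ polynomials $y_{m-1},\dots,y_{m-w_i+1}$. Give such a partition the weight $\prod(s-s')^{-1}$, the product running over pairs in a common chain with $y_r(s)=y_{r+1}(s')=0$ for some $r$. The \textit{Bethe vector} $v(V)\in M\otimes\bar k$ has as its $w$-coordinate the sum of these weights.

\begin{theorem}[{\cite{RV}, \cite{MV05}, \cite[\S5]{Var06}}]\label{thm:bethe}
Let $k=\C$, and let $V\in X^\circ$ satisfy $H(V)\ne0$. Then $v(V)\in S$ and $B(v(V),v(V))=H(V)$. If $V'\neq V$ is another such point with the same Wronskian, then $B(v(V),v(V'))=0$.
\end{theorem}

These results are stated in the references for isolated critical points of $\Phi$, up to permuting the roots of each $y_r$. They apply here because in characteristic zero the $y_r$ determine $V$. Bethe vectors for $\mathfrak{sl}_2$ in positive characteristic were studied in \cite{Var17}.

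\subsection{Background from $\A^1$-enumerative geometry}
At a simple rational point, the local $\A^1$-degree of $\Wr$ is $\gw{J(V)}$ \cite{KW}. Over $\R$ we identify it with the sign of $J(V)$.

Let $U\subseteq Y$ be the largest open set of squarefree polynomials over which $\Wr$ is finite. If $(m+p-1)!$ is invertible, then $U$ contains every squarefree polynomial. Indeed $\Wr$ is weighted homogeneous, and comparing orders of vanishing at $t=0$ shows that the origin is the only preimage of $t^n$; hence $\Wr$ is finite.

Over $U$ the Wronski map is a finite flat complete intersection. Scheja and Storch \cite{SS} construct a functional $\lambda$ on $\Wr_*\mathcal O_X|_U$ for which the form $\lambda(uu')$ is nondegenerate. It commutes with base change, and on an \'etale fiber it is $u\mapsto\Tr(u/J)$.

\begin{definition}[following \cite{LP,BL}]
The \textit{twisted degree} over $W\in U(k)$ is the form $(u,u')\mapsto\lambda(\rho uu')$ on the coordinate ring of $\Wr^{-1}(W)$.
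\end{definition}

It is nondegenerate by Proposition~\ref{prop:rho}. On an \'etale fiber its class is $\sum_V\Tr_{k(V)/k}\gw{\rho(V)J(V)}$.

\begin{remark}
The cuspidal locus is the domino variety of \cite{LP,BL}. When $\Wr$ is finite, $\rho$ is a reduced equation for it: $\phi^{-1}(Z_{m-1})$ is a family of Schubert varieties over $\A^1$, and it maps birationally to its image because $s$ is generically the unique double root of the Wronskian. So our twisted degree is that of \cite{BL}, up to the constant unit involved in choosing an equation and an orientation.
\end{remark}

We will use the following standard fact.

\begin{lemma}\label{lem:special}
Let $\mathcal O$ be a regular local ring containing $1/2$. If two nondegenerate symmetric bilinear forms over $\mathcal O$ are isometric over the fraction field, then they are isometric over the residue field.
\end{lemma}

\begin{proof}
For a discrete valuation ring, apply the first residue homomorphism of Witt groups and then Witt cancellation. In general, apply this case along a regular parameter and induct on the dimension.
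\end{proof}

\section{The twisted $\A^1$-degree of the Wronski map}\label{sec:degree}

We first compare the Jacobian of $\Wr$ with the Hessian of the master function, adding one polynomial $f_r$ at a time. We then sum over a fiber.

\subsection{A determinant of residues}
In this subsection $V$ is the generic point of $X$ in characteristic zero, and we work over an algebraic closure of $\Q(X)$. Let $\Pol_\nu$ be the space of polynomials of degree less than $\nu$. For a list $\mathbf u$ of $\nu$ elements of $\Pol_\nu$, let $[\mathbf u]$ be its determinant in the basis $1,t,\dots,t^{\nu-1}$. We write $\mathbf e$ for the list $(1,t,\dots,t^{p-1})$.

Let $t_1,\dots,t_{rp}$ be the roots of $y_r$, and put $\Delta_r=\prod_{i<j}(t_j-t_i)$, so that $E_r^2=\Delta_r^4$. Division with remainder by $y_r$ gives, for a list $\mathbf h$ of length $rp$,
\begin{equation}\label{eq:division}
[\mathbf h,\,y_r\mathbf u]=\Delta_r^{-1}\det\big(h_j(t_i)\big)\,[\mathbf u].
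\end{equation}
For a polynomial $u$, let $\beta_r(u)$ be the vector of residues of $uy_{r-1}/y_r^2$ at $t_1,\dots,t_{rp}$.

\begin{lemma}\label{lem:torsion}
For $0\le r<m$ and any list $\mathbf u$ of $rp$ elements of $\Pol_{(r+1)p}$,
\[
[\mathbf u,\,L_r\mathbf e]=\tau_r\det\beta_r(\mathbf u),\qquad\text{where}\quad\tau_r=\frac{\Delta_r^3}{(r!)^pR_{r-1}}.
\]
\end{lemma}

\begin{proof}
For $r=0$ both sides are $1$. Let $r\ge1$ and $\nu=rp$. Define $A\colon\Pol_\nu\to\Pol_{2\nu}$ by $Aw=\Wr(y_r,w)$. For $h\in\Pol_{2\nu}$ let $\beta(h)$ be the vector of residues of $h/y_r^2$. By partial fractions, $A$ is injective, $\beta$ is surjective, and $\ker\beta=\operatorname{im}A$. So for lists $\mathbf h$ and $\mathbf z$ of length $\nu$, the determinant $[\mathbf h,A\mathbf z]$ is a fixed multiple of $\det\beta(\mathbf h)\,[\mathbf z]$.

To find the multiple, take $z_j=t^{j-1}$ and $h_j=y_rt^{j-1}$. Then $[\mathbf h,A\mathbf z]=\prod y_r'(t_i)$ by \eqref{eq:division}, while $\det\beta(\mathbf h)=\Delta_r/\prod y_r'(t_i)$. Hence
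\begin{equation}\label{eq:hA}
[\mathbf h,A\mathbf z]=\Delta_r^3\det\beta(\mathbf h)\,[\mathbf z].
\end{equation}

Since $L_{r-1}$ is injective on $\Pol_p$, we can choose a list $\mathbf w$ such that $\mathbf z=(\mathbf w,L_{r-1}\mathbf e)$ is a basis of $\Pol_\nu$. By induction $[\mathbf z]=\tau_{r-1}\det\beta_{r-1}(\mathbf w)$, and this is nonzero. Take $\mathbf h=y_{r-1}\mathbf u$. The right side of \eqref{eq:hA} becomes
\[
\Delta_r^3\,\tau_{r-1}\det\beta_r(\mathbf u)\det\beta_{r-1}(\mathbf w).
\]
On the left, $AL_{r-1}\mathbf e=r\,y_{r-1}L_r\mathbf e$ by \eqref{eq:jacobi}. Moving $A\mathbf w$ to the front costs no sign, as $r(r-1)p^2$ is even. By \eqref{eq:division} for $y_{r-1}$, whose roots we call $s_i$, the left side is
\[
r^p\,\Delta_{r-1}^{-1}\det\big(Aw_j(s_i)\big)\,[\mathbf u,L_r\mathbf e].
\]
If $r\geq 2$, the function $y_ry_{r-2}/y_{r-1}^2$ has a double pole with zero residue at each $s_i$. Multiplying it by $w/y_r$ shows that
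\[
\beta_{r-1}(w)_i=\frac{y_{r-2}(s_i)}{y_r(s_i)\,y_{r-1}'(s_i)^2}\,Aw(s_i).
\]
Therefore $\det(Aw_j(s_i))=\Delta_{r-1}^4R_{r-1}R_{r-2}^{-1}\det\beta_{r-1}(\mathbf w)$, which also holds trivially for $r=1$. Comparing the two sides gives
\[
[\mathbf u,L_r\mathbf e]=\frac{\Delta_r^3\,R_{r-2}\,\tau_{r-1}}{r^p\,\Delta_{r-1}^3\,R_{r-1}}\det\beta_r(\mathbf u)=\tau_r\det\beta_r(\mathbf u).\qedhere
\]
\end{proof}

\subsection{The Jacobian as the norm of a Bethe vector}

\begin{theorem}\label{thm:jacobian}
Let $m!$ be invertible in $k$. For every geometric point $V$ of $X^\circ$, the Bethe vector $v(V)$ lies in the Specht module, and
\[
J(V)=\rho(V)\,H(V)=\rho(V)\,B\big(v(V),v(V)\big).
\]
Distinct simple points of $X^\circ$ with the same Wronskian have orthogonal Bethe vectors.
\end{theorem}

\begin{proof}
We first prove $J=\rho H$ at the generic point in characteristic zero. Let $J_r$ and $H_r$ be the Jacobian and Hessian for $(f_1,\dots,f_r)$, so that $J_1=H_1=1$. Each $J_r$ is nonzero by Proposition~\ref{prop:count}. It suffices to show that if $H_r\ne0$, then
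\begin{equation}\label{eq:step}
\frac{J_{r+1}}{J_r}=\frac{Q_r}{(r!)^pR_{r-1}}\cdot\frac{H_{r+1}}{H_r}.
\end{equation}

As $J_r\neq0$, the roots $t_i$ of $y_r$ are \'etale local coordinates on the space of tuples $(f_1,\dots,f_r)$. Let $b_i=\partial\log\Phi/\partial t_i$ be given by \eqref{eq:bethe}. In it we treat $y_{r+1}$ as an independent monic polynomial, and the roots of $y_1,\dots,y_{r-1}$ as functions of the $t_j$. These functions solve the critical point equations for the lower roots. By implicit differentiation, the matrix $(\partial b_i/\partial t_j)$ is the Schur complement of the Hessian matrix for $r$ inside the one for $r+1$. Its determinant is thus $H_{r+1}/H_r$.

The $b_i$ vanish identically when $y_{r+1}=L_rf_{r+1}$. Differentiating this identity with respect to $t_j$, and using the second expression in \eqref{eq:bethe}, we get
\[
\beta_r\!\left(\frac{\partial y_{r+1}}{\partial t_j}\right)_i=\alpha_i\frac{\partial b_i}{\partial t_j},\qquad\text{where}\quad\alpha_i=\frac{y_{r-1}(t_i)\,y_{r+1}(t_i)}{y_r'(t_i)^2}.
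\]
By \eqref{eq:QE} we have $\prod\alpha_i=Q_r/E_r$. Also $\partial y_{r+1}/\partial x_{r+1,j}=L_rt^j$. So by Lemma~\ref{lem:torsion}, the Jacobian of $y_{r+1}$ with respect to the $t_i$ and the $x_{r+1,j}$ is
\[
\tau_r\cdot\frac{Q_r}{E_r}\cdot\frac{H_{r+1}}{H_r}.
\]
Since $\partial y_r/\partial t_j=-y_r/(t-t_j)$, the Jacobian of $y_r$ with respect to the $t_i$ is $E_r/\Delta_r$. The ratio of these two Jacobians is $J_{r+1}/J_r$. As $E_r^2=\Delta_r^4$, this gives \eqref{eq:step}.

Now consider $X^\circ$ over $\Z[1/m!]$, and its finite \'etale cover $\widetilde X$ on which the roots of all the $y_r$ are labeled. This is smooth over $\Z[1/m!]$, so a regular function on it that vanishes at a dense set of complex points is zero. The functions $J$, $\rho$, $H$ and the coordinates of $v$ are regular on $\widetilde X$, and $\rho$ is a unit. Thus $J=\rho H$ everywhere. By Theorem~\ref{thm:bethe}, also $B(v,v)=H$ everywhere, and the image of $v$ in the free module $M/S$ is zero.

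For orthogonality, consider the scheme of pairs of simple points of $\widetilde X$ with the same $a_1,\dots,a_n$ and distinct images in $X$. It is \'etale over $\A^n_{\Z[1/m!]}$, so the same argument applies.
\end{proof}

\subsection{The global degree}

\begin{theorem}\label{thm:global}
Let $m!$ be invertible in $k$. Then $\Wr$ is generically \'etale of degree $\dim D$, and for every $W\in U(k)$ the twisted degree over $W$ is isometric to $D_W$.
\end{theorem}

\begin{proof}
Let $K=k(Y)$, and first let $W\in Y(K)$ be the generic polynomial. By Proposition~\ref{prop:count}, the extension $k(X)/K$ is finite and separable, of degree at least $N$. The geometric points $V$ of the fiber over $W$ are simple and lie in $X^\circ$. By Theorem~\ref{thm:jacobian}, their Bethe vectors lie in $S\otimes K_s$, are pairwise orthogonal, and have nonzero norms $J(V)/\rho(V)$. Their images in $D\otimes K_s$ are therefore linearly independent. Since $\dim D=N$ by Theorem~\ref{thm:dimD}, there are exactly $N$ of them, and they form a basis.

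The coordinates of $v$ are symmetric in the roots of each $y_r$ with $r<m$, and relabeling the $a_i$ acts on $v$ through $\Sym_n$. Hence $V\mapsto v(V)$ is equivariant for the diagonal Galois action. We obtain a $K$-linear isomorphism
\[
k(X)\longrightarrow D_W,\qquad u\longmapsto\sum_Vu(V)\,v(V),
\]
which pulls $B$ back to the form $\Tr_{k(X)/K}(uu'J/\rho)$. The twisted degree is the form $\Tr_{k(X)/K}(uu'\rho/J)$, and multiplication by $J/\rho$ is an isometry from the first of these to the second. This proves the theorem at the generic point.

Both forms extend to nondegenerate forms on vector bundles over $U$. For $D_W$, twist $D$ by the $\Sym_n$-torsor of orderings of the roots. Lemma~\ref{lem:special} now gives the result at every point of $U$.
\end{proof}

When the roots are rational the answer has an explicit diagonalization. Let $T_0$ be the standard tableau of shape $(p^m)$ filled column by column. The \textit{content} $c(x)$ of a box $x$ is its column index minus its row index.

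\begin{corollary}\label{cor:split}
If $(m+p-1)!$ is invertible in $k$ and $W$ has $n$ distinct roots in $k$, then the twisted degree over $W$ is
\[
\sum_T\Big\langle (m!)^p\prod_{\{x,x'\}}\big((c(x)-c(x'))^2-1\big)\Big\rangle .
\]
Here $T$ runs over the standard tableaux of shape $(p^m)$, and $\{x,x'\}$ runs over the pairs of boxes whose entries are in opposite orders in $T$ and $T_0$.
\end{corollary}

\begin{proof}
Every tableau is counted by $N$, so $D_W=S$. Over $\Q$, Young's seminormal basis of $S$ is orthogonal. The vector for $T_0$ is the generator from Section~\ref{sec:bethe}, which has norm $(m!)^p$. Exchanging consecutive entries in boxes $x$ and $x'$ multiplies the norm by $(c(x)-c(x'))^2-1$, up to squares. This proves the formula over $\Q$. Since $2\le|c(x)-c(x')|\le m+p-2$, Lemma~\ref{lem:special} gives it in characteristic $\ell\ge m+p$ as well.
\end{proof}

Over $\R$ we recover the following results of \cite{MTV1,MTV2,LP}.

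\begin{corollary}\label{cor:real}
Let $W\in Y(\R)$ be squarefree, and let complex conjugation permute its roots by $\sigma\in\Sym_n$. The signature of the twisted degree is the character value $\chi^{(p^m)}(\sigma)$. If all roots of $W$ are real, then every point $V$ of the fiber is real and simple, and $\rho(V)J(V)>0$.
\end{corollary}

\begin{proof}
We have $D_W=S^+\oplus\sqrt{-1}\,S^-$, where $S^\pm$ are the eigenspaces of $\sigma$, and $B$ is positive definite on $S$. This gives the signature. If $\sigma=1$, the form $\lambda(\rho uu')$ is positive definite. The coordinate ring of the fiber then has no nonzero element of square zero and no factor $\C$, and each summand $\gw{\rho(V)J(V)}$ is positive.
\end{proof}

\begin{realitycheck}
For $m=p=2$, Corollary~\ref{cor:split} gives $\gw{1}+\gw{3}$, as found in \cite{BL}. For $m=3$ and $p=1$, take $V=\spn\{t,\ t^2+x_2,\ t^3+x_3\}$. Then $W=t^3-3x_2t+x_3$, $J=9$, and $\rho=(4x_2^3-x_3^2)/8=\disc(W)/216$. So $\gw{\rho J}=\gw{6\disc W}$. This is the twist of the sign representation of $\Sym_3$, whose generator has norm $6$.
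\end{realitycheck}

\section{The geometry of the local degree}\label{sec:local}

Corollary~\ref{cor:real} reduces the local degree at a maximally inflected curve to the sign of $\rho$. We now explain what $\rho$ measures.

\subsection{The spin of a real curve}\label{sec:spin}
Let $V\in X(\R)$ be noncuspidal. The vectors $f(t),\dots,f^{(m-2)}(t)$ determine the \textit{osculating flag}, a point of the manifold $\Fl$ of complete flags in $\R^m$. Orthonormalizing them gives the Frenet frame in $\mathrm{SO}(m)$.

In the notation of Proposition~\ref{prop:rho}, let $C\subset\Fl$ be the open Bruhat cell, where no $\mu_r$ vanishes. Let $C_r$ be the cell of codimension one where only $\mu_r$ vanishes, cooriented by the function $\mu_r/\mu_r'$. Since $C$ is contractible, a path with both ends in $C$ has a class in $\pi_1(\Fl)$. Lifting along the covering $\Spin(m)\to\mathrm{SO}(m)\to\Fl$ gives a homomorphism $\pi_1(\Fl)\to\Spin(m)$, which is injective for $m\ge3$.

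A path that crosses $C_r$ once, positively, and otherwise stays in $C$ has the class of a half-turn in the plane of the $r$th and $(r+1)$st coordinate vectors. Its image $\gamma_r\in\Spin(m)$ is, up to sign, the product of these two vectors in the Clifford algebra. Hence
\[
\gamma_r^2=-1,\qquad\gamma_r\gamma_{r+1}=-\gamma_{r+1}\gamma_r,\qquad\gamma_r\gamma_{r'}=\gamma_{r'}\gamma_r\quad\text{if }|r-r'|\ge2.
\]
Let $\gamma_0$ be the product, in decreasing order of $r$, of those $\gamma_r$ for which $rp$ is odd.

The osculating flag of $V$ lies in $C$ for large $|t|$. Its path over a large interval $[-T,T]$ therefore defines an element $\gamma(V)\in\Spin(m)$. We will see that $\gamma(V)=\pm\gamma_0$, and we call this sign $\spin(V)$. For $m\ge3$, two curves have the same spin if and only if their loops of osculating flags, based at $t=\infty$, are homotopic. Indeed, for large $T$ the line segment joining them in $X(\R)$ gives a homotopy between the arcs $|t|\ge T$.

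\begin{theorem}\label{thm:spin}
For every noncuspidal $V\in X(\R)$ we have $\gamma(V)=\sgn\rho(V)\cdot\gamma_0$. If $V$ has $n$ distinct real inflection points, then
\[
\deg_V^{\A^1}\Wr=\gw{\spin(V)}.
\]
\end{theorem}

\begin{proof}
Both $\gamma(V)$ and $\sgn\rho(V)$ are locally constant on the noncuspidal locus, so we may assume $V\in X^\circ$. The path of osculating flags then leaves $C$ only at the real roots of $y_1\cdots y_{m-1}$. At a real root $s$ of $y_r$ it crosses $C_r$ transversally, in the direction given by the sign of $y_r'(s)/q_r(s)$. Since $\gamma_r^{-1}=-\gamma_r$, the element $\gamma(V)$ is the product of the factors
\[
\sgn\big(q_r(s)\,y_r'(s)\big)\,\gamma_r,
\]
taken in increasing order of $s$.

Rearrange these factors in decreasing order of $r$. This costs a sign for each pair of real numbers $s<s'$ with $y_r(s)=y_{r+1}(s')=0$ and $r\le m-2$. Nonreal roots contribute positively to resultants, so the total sign is that of $R_1\cdots R_{m-2}$. Likewise the product of the $q_r(s)$ over the real roots of $y_r$ has the sign of $Q_r$.

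If $y_r$ has $b$ real roots, then the product of the $y_r'(s)$ over them has sign $(-1)^{\lfloor b/2\rfloor}$. As $b\equiv rp\pmod 2$, the element $(-1)^{\lfloor b/2\rfloor}\gamma_r^b$ equals $\gamma_r$ if $rp$ is odd and $1$ otherwise. This proves the first claim. The second follows from Corollary~\ref{cor:real}.
\end{proof}

\subsection{The Welschinger invariant of a plane curve}
Let $m=3$. Call $V$ \textit{nodal} if $f$ is a birational immersion onto a curve of degree $p+2$ whose singularities are ordinary nodes. There are then $g=\binom{p+1}{2}$ geometric nodes. The two branches at a node $x$ are defined over $k(x)(\sqrt{d_x})$ for some $d_x\in k(x)^\times$. The \textit{arithmetic Welschinger invariant} \cite{KLSW} is
\[
\Wel(V)=\Big\langle\prod_x\mathrm{N}_{k(x)/k}\,d_x\Big\rangle .
\]
Equivalently, it is the discriminant of the \'etale $k$-algebra of the $2g$ branches. Over $\R$ it is $\gw{(-1)^\delta}$.

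\begin{theorem}\label{thm:wel}
Let $6$ be invertible in $k$, and let $V\in X(k)$ be nodal. Then $\Wel(V)=\gw{(-1)^g2^p\rho(V)}$. Consequently:
\begin{enumerate}
\item If $V$ is a simple point of $X^\circ$, then
\[
\deg_V^{\A^1}\Wr=\gw{(-1)^g\,2^p\,B(v(V),v(V))}\cdot\Wel(V).
\]
\item If $k=\R$ and $V$ has $3p$ distinct real flexes, then $\deg_V^{\A^1}\Wr=\gw{(-1)^{g+\delta}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The nodal curves form an open subset of $X$, on which both sides are locally the square classes of units. Since $X$ is normal, it suffices to compare them at the generic point. So we may assume that $V\in X^\circ$. We may also assume that no node lies on the line $f_1=0$, which is the tangent at $t=\infty$. This open condition can be achieved by reparametrizing, because a curve with nonzero Wronskian does not have all its tangents through one point.

For $j=2,3$ consider the symmetric polynomial
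\[
G_j(s,s')=\frac{f_1(s')f_j(s)-f_1(s)f_j(s')}{s-s'}.
\]
It is a form of degree $p+j-2$ on $\operatorname{Sym}^2\P^1=\P^2$, in the coordinates $[e_0:e_1:e_2]=[1:s+s':ss']$. The diagonal is the conic defined by $\Theta=e_1^2-4e_0e_2$. On it $G_2$ and $G_3$ restrict to $y_2$ and $2q_2$, which have no common root. On the line $s'=\infty$ both restrict to $f_1(s)$. So the common zeros of $G_2$ and $G_3$ are
\begin{itemize}
\item the $g$ pairs $\{s,s'\}$ lying over nodes,
\item the $\binom p2$ pairs of distinct roots of $f_1$, and
\item the $p$ pairs $\{s,\infty\}$ with $f_1(s)=0$.
\end{itemize}
These are $p(p+1)$ distinct points, so by B\'ezout's theorem each has multiplicity one. Represent them by vectors $P$ whose first nonzero coordinate is $1$.

We compute the resultant of the three ternary forms $G_2,G_3,\Theta$ in two ways. By the Poisson formula and multiplicativity, there is a nonzero $\kappa$ in the ground field such that $\Res(G_2,G_3,F)=\kappa^{\deg F}\prod_PF(P)$ for every form $F$. Now $\Theta(P)=(s-s')^2$ at a finite pair, and $\Theta(P)=1$ at a pair $\{s,\infty\}$. Therefore
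\[
\gw{\Res(G_2,G_3,\Theta)}=\Wel(V)\cdot\gw{\disc f_1}.
\]
On the other hand, for forms $G$ and $G'$ of degrees $p$ and $p+1$, the resultant $\Res(G,G',\Theta)$ equals the binary resultant of their restrictions to the diagonal. Indeed, these two polynomials in the coefficients have the same degrees and the same zeros, the second is irreducible, and both equal $1$ at $(e_2^p,e_0^{p+1})$. Hence $\Res(G_2,G_3,\Theta)=2^{2p}Q_2$, and so $\Wel(V)=\gw{Q_2\disc f_1}$.

Finally, \eqref{eq:QE} gives $R_1=Q_1E_1=(-1)^gQ_1\disc f_1$. Thus
\[
\rho=\frac{Q_1Q_2}{2^pR_1}=\frac{(-1)^gQ_2}{2^p\disc f_1},
\]
which proves the formula. Statements (1) and (2) follow from Theorem~\ref{thm:jacobian} and Corollary~\ref{cor:real}.
\end{proof}

\begin{remark}
For $p=2$, statement (2) recovers the observation on quartics in \cite{Bra}, up to the orientation of $X$. The factor $B(v,v)$ in (1) cannot be replaced by a constant. The character $\chi^{(2,2,2)}$ takes the value $-1$ on a transposition, so by Corollary~\ref{cor:real} this factor is negative for some real quartics with one pair of nonreal flexes.
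\end{remark}

\subsection{Deforming maximally inflected curves}
We now work on the whole Grassmannian $\Gr(3,d+1)$ and allow flexes at infinity. The complex Wronski map is finite and open. By \cite{MTV2}, Schubert varieties for flags osculating at distinct real points meet transversally, in real points, when their intersection is finite. Hence, as the real roots of $W$ move without changing multiplicities, the points of $\Wr^{-1}(W)$ remain real, move continuously, and stay distinct.

For a real plane curve $V$, call $t$ a \textit{solitary parameter} if $\operatorname{Im}t>0$ and $f(t)\in\R\P^2$. On a nodal curve these correspond bijectively to the solitary points. In a real affine chart with $f=(\xi,\zeta)$, they are the solutions in the upper half-plane of
\begin{equation}\label{eq:solitary}
\frac{\operatorname{Im}\xi(t)}{\operatorname{Im}t}=\frac{\operatorname{Im}\zeta(t)}{\operatorname{Im}t}=0.
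\end{equation}
These equations extend analytically to the real axis, where they read $\xi'=\zeta'=0$. So a small perturbation creates no solitary parameters near a real point at which $f$ is an immersion.

\begin{theorem}\label{thm:solitary}
Let $d\ge5$ and $b=\lceil d/2\rceil$. There is a path of real rational plane curves of degree $d$, each with $3(d-2)$ distinct real flexes, whose endpoints are nodal and have numbers of solitary points differing by $(b-1)(b-2)$.
\end{theorem}

\begin{proof}
\textit{Step 1: a family with higher ramification.} Put $a=d-b\ge2$. For $R>1$ let
\[
V_R=\spn\big\{(t+1)^a,\ t^b(t+1)^a,\ (t+R)^a\big\},\qquad\text{so that}\quad(\xi,\zeta)=\Big(t^b,\ \Big(\frac{t+R}{t+1}\Big)^a\Big).
\]
Its Wronskian is a nonzero multiple of $t^{b-2}(t+R)^{a-2}(t+1)^{2a-2}\,\psi(t)$, where
\[
\psi(t)=(a-1)t(t+1)-(a+1)t(t+R)-(b-1)(t+1)(t+R).
\]
This quadratic has negative leading coefficient, is positive at $-R$ and at $-1$, and is negative at $0$. It has one root in $(-\infty,-R)$ and one in $(-1,0)$. So $V_R$ is maximally inflected, and its inflection points, including $\infty$, never collide. The curve is immersed except at $t=-1$ and $t=\infty$, where its orders of vanishing are $(0,a,a+1)$ and $(0,b,b+1)$.

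A point $t$ of the upper half-plane is a solitary parameter if and only if
\[
\arg t=\frac{\pi j}{b}\qquad\text{and}\qquad\arg(t+1)-\arg(t+R)=\frac{\pi i}{a}
\]
for some $0<j<b$ and $0<i<a$. The first condition defines a ray, and the second a circular arc. Along the ray, the angle $\arg(t+1)-\arg(t+R)$ is less than $\pi j/b$ and tends to $0$ at both ends. Its maximum tends to $0$ as $R\to1$. It tends to $\pi j/b$ as $R\to\infty$, as one sees by taking $|t|=\sqrt R$.

So for $R_0$ near $1$ there are no solitary parameters. For large $R_1$, the ray crosses the arc twice, transversally, if $i/a<j/b$, and misses it otherwise. As $b\in\{a,a+1\}$, this inequality is equivalent to $i<j$. Hence $V_{R_1}$ has exactly $(b-1)(b-2)$ solitary parameters, and they are nondegenerate solutions of \eqref{eq:solitary}.

\textit{Step 2: separating the flexes.} At each root $t_0$ of the Wronskian use the local coordinate $z=t-t_0$, or $z=1/t$ at infinity. If the root has multiplicity $\nu$, replace it by simple roots $z=\epsilon u_1,\dots,\epsilon u_\nu$, where the $u_i$ are general real numbers independent of $R$. Call the result $W_{R,\epsilon}$.

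By openness, the fiber over $W_{R_0,\epsilon}$ has a point tending to $V_{R_0}$ as $\epsilon\to0$. Continue it to a path of real curves $V_{R,\epsilon}$ over $W_{R,\epsilon}$, for $R\in[R_0,R_1]$. The fiber over $W_{R,\epsilon}$ approaches the fiber over $W_{R,0}$ uniformly in $R$, and the points of the latter stay distinct. Hence $V_{R,\epsilon}\to V_R$ uniformly.

\textit{Step 3: solitary parameters near the singular branches.} We claim that for small $\epsilon$ the solitary parameters of $V_{R,\epsilon}$ near $t=-1$ are nondegenerate, and that their number does not depend on $R$. The same argument applies at $t=\infty$, with $b$ in place of $a$.

Let $e=(0,a,a+1)$, and consider the cell $X_e$ from Proposition~\ref{prop:count}, in the variable $z$. Its points are affine plane curves whose coordinates are polynomials of degrees $a$ and $a+1$. A general one is an immersion with transverse branches; the Chebyshev polynomials $(T_a,T_{a+1})$ give an example. The Wronski map on $X_e$ is finite, and only the monomial curve $(z^a,z^{a+1})$ has Wronskian $z^{2a-2}$. Call the finitely many points of $X_e$ with Wronskian $\prod(z-u_i)$ \textit{models}. Since the $u_i$ are general, each model is an immersion and its solitary parameters are nondegenerate.

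The space $V_{R,\epsilon}$ has a basis $h_i=z^i+\sum_{j\notin e}x_{ij}z^j$, indexed by $i\in e$. The $x_{ij}$ are bounded, and $\kappa=\max_{j<i}|x_{ij}|^{1/(i-j)}$ tends to $0$ with $\epsilon$. Consider any sequence of pairs $(R,\epsilon)$ and scales $\eta\to0$ such that $\kappa/\eta$ and $\epsilon/\eta$ are bounded. Along a subsequence, the rescaled bases $\eta^{-i}h_i(\eta z)$ converge to the basis of a point of $X_e$, whose Wronskian has roots $u_i\lim(\epsilon/\eta)$. We use this three times.
\begin{itemize}
\item If $\kappa/\epsilon\to\infty$, then $\eta=\kappa$ gives a limit that is not the monomial curve but has Wronskian $z^{2a-2}$. This is impossible, so $\kappa=O(\epsilon)$.
\item With $\eta=\epsilon$, the rescaled curves approach the finite set of models, uniformly in $R$. By continuity, for a fixed small $\epsilon$ they are close to the same model for all $R$.
\item Suppose that solitary parameters $z\to0$ satisfy $|z|/\epsilon\to\infty$. With $\eta=|z|$ we obtain a solution of \eqref{eq:solitary} for the monomial curve on the unit circle. There is none, since $a$ and $a+1$ are coprime.
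\end{itemize}
Thus the solitary parameters near $z=0$ have size $O(\epsilon)$. After rescaling they correspond bijectively to those of one model, the same for all $R$. This proves the claim.

For small $\epsilon$, the curves $V_{R_0,\epsilon}$ and $V_{R_1,\epsilon}$ are therefore immersions with nondegenerate solitary parameters, and the second has $(b-1)(b-2)$ more of them than the first. A general rational plane curve is nodal. So we can extend the path slightly at both ends to reach nodal curves, without changing these numbers or the reality of the flexes.
\end{proof}

\begin{remark}
The smallest example in Step 1 is the family of quintics $\big(t^3,(t+R)^2/(t+1)^2\big)$, which acquires two solitary points as $R$ passes $7+4\sqrt3$. Degree five is optimal. A nodal maximally inflected curve satisfies $d-2\le\delta\le\binom{d-1}2$ \cite{KS}, so for $d\le4$ the number $\delta$ is determined by its parity, and hence by the local degree.
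\end{remark}

\end{document}
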